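\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pvar}{p\text{-var}}

\title{The expected signature of Schramm--Loewner evolution\\ in a bounded domain determines its law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the signature moment problem for chordal $\mathrm{SLE}_\kappa$, $0<\kappa<8$, in a bounded Lipschitz domain. The $n$th term of the expected signature has norm at most $C^n/\sqrt{n!}$, so the expected signature determines the law of the signature. This is the rate of Brownian motion at a fixed time, whereas Brownian motion stopped on leaving a smooth planar domain has only a finite radius of convergence. The estimate comes from a Fernique-type theorem: for some $p<2$, the $p$th power of the $p$-variation of the whole curve has a Gaussian tail. The only probabilistic input is the Kemppainen--Smirnov bound on unforced crossings. The results therefore hold, uniformly in the mesh, for critical percolation and FK-Ising interfaces, the harmonic explorer and loop-erased random walk, and they give a method of moments for the scaling limits of these curves.
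\end{abstract}

\section{Introduction}

The iterated integrals of a path $\gamma$ form its signature $S(\gamma)$. When $\gamma$ is random, the tensor series $\Phi(\gamma)=\E[S(\gamma)]$ takes the place of a moment sequence, and the basic question is whether it determines the law of $S(\gamma)$. For Brownian motion on $[0,T]$, Fawcett \cite{Faw} found
\begin{equation}\label{fawcett}
\Phi=\exp\Big(\frac T2\sum_i e_i\otimes e_i\Big).
\end{equation}
Its $n$th term $\rho_n(\Phi)$ is bounded by $C^n/\sqrt{n!}$.

Lyons and Ni \cite{LN} raised the question for a curve that runs until it reaches the boundary of a domain. For stopped Brownian motion they derived a PDE for $\Phi$ and the bound $|\rho_n(\Phi)|\le C^n$. That case is now understood. An infinite radius of convergence implies determinacy \cite{CL}. The radius for stopped Brownian motion is finite, in the disc \cite{BDMN} and in smooth domains of dimension $2\le d\le 8$ \cite{LiNi}. Recently a positive radius was shown to suffice \cite[Corollary 19.2]{Zhao}; see also \cite{LLN}. For any given process, what remains is to bound the growth of $\rho_n(\Phi)$.

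The other principal family of random curves in a bounded domain consists of the Schramm--Loewner evolutions and the lattice interfaces that converge to them. Their expected signature was introduced by Werness \cite{Wer}. For $\kappa\le4$ he proved that the curve has finite $p$-variation for $p>1+\kappa/8$, and he computed three levels of $\Phi$. Boedihardjo, Ni and Qian \cite{BNQ} showed that for $\kappa\le 4$ the signature determines the curve, and studied the fourth level. Friz and Tran \cite{FT} obtained the optimal $p$-variation on bounded capacity intervals for $\kappa\ne8$, and Holden and Yuan \cite{HY} found the sharp variation gauge. Rezaei and Zhan \cite{RZ} proved that the natural length in a bounded region has all moments. To our knowledge, no bound on the growth of $\rho_n(\Phi)$ was available, and determinacy was not known for any $\kappa>0$.

We prove the following. Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$, $0<\kappa<8$, in a bounded Lipschitz domain. There are $p<2$ and $c,C>0$ such that
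\begin{equation}\label{main}
\Pp\big(\|\gamma\|_{\pvar}^p>t\big)\le Ce^{-ct^2}
\qquad\text{and}\qquad
|\rho_n(\Phi(\gamma))|\le \frac{C^n}{\sqrt{n!}} .
\end{equation}
Hence $\Phi(\gamma)$ determines the law of $S(\gamma)$ among the signatures of all random geometric rough paths (Theorem \ref{thm:sle}). In fact \eqref{main} holds for every random chordal curve that obeys the crossing bound of Kemppainen and Smirnov \cite{KS} and two mild regularity conditions (Theorems \ref{thm:fernique} and \ref{thm:sig}). For lattice interfaces the constants do not depend on the mesh. Their signatures then converge in law exactly when their expected signatures converge term by term (Theorem \ref{thm:lattice}).

The methods used for diffusions do not carry over. The state of the curve at a given time is a slit domain, so there is no finite-dimensional PDE. Nor is the future variation uniformly bounded given the past, because the past can force the future through an arbitrarily long corridor. We compare instead the number $M(s)$ of steps of size $s$ with the area $A(s)$ of the $s$-neighbourhood of the curve. Up to a boundary term and errors with exponential tails, we prove
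\[
M(s)\le Cs^{-2}A(s)\qquad\text{and}\qquad A(\lambda s)\le(1-c)A(s)
\]
for some $\lambda<1$. The second inequality gives $p<2$. The trivial bound $A(s)\le C$ gives the Gaussian tail and the exponent $1/2$ in \eqref{main}, whatever the value of $\kappa$.

Several ideas come from earlier work. Deducing regularity from crossing estimates goes back to Aizenman and Burchard \cite{AB}. Charging forced crossings to earlier unforced ones is the idea behind the index of an annulus in \cite{KS}; we replace that index by a single potential for the whole curve. The second inequality is a probabilistic form of the classical porosity argument. The passage from a greedy partition to the expected signature follows \cite{CLL,CL}.

\section{Preliminary}

We identify $E=\R^2$ with $\mathbb C$, write $\Hh$ for the open upper half-plane, and write $B(x,r)$ for an open disc.

\subsection{The signature of a path}

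Let $T((E))=\prod_{n\ge0}E^{\otimes n}$, with the product topology. Let $\rho_n$ be the projection onto $E^{\otimes n}$, which carries the projective norm. For a continuous path $\gamma$ put
\[
\|\gamma\|_{\pvar}^p=\sup_{t_0<\dots<t_k}\sum_j|\gamma(t_j)-\gamma(t_{j-1})|^p .
\]
If this is finite for some $p<2$, the signature is defined by the Young integrals
\[
\rho_n(S(\gamma))=\int_{t_1<\dots<t_n}d\gamma(t_1)\otimes\dots\otimes d\gamma(t_n).
\]
We use three facts from \cite{LCL}. The signature of a concatenation is the product of the signatures (Chen's identity). The map $S$ is continuous for the uniform distance on sets of bounded $p$-variation. Finally,
\begin{equation}\label{young}
|\rho_n(S(\gamma))|\le \frac{C_p^n\,\|\gamma\|_{\pvar}^n}{(n/p)!}.
\end{equation}

Let $G$ be the set of group-like $g\in T((E))$ with $\sum_n\mu^n|\rho_n(g)|<\infty$ for all $\mu>0$. It contains the signature of every geometric rough path.

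\begin{theorem}[{\cite[Proposition 6.1]{CL}}]\label{thm:CL}
Let $X,Y$ be $G$-valued random variables with the same termwise expectation $\Phi$. If $\sum_n\mu^n|\rho_n(\Phi)|<\infty$ for all $\mu>0$, then $X$ and $Y$ have the same law.
\end{theorem}

The signature determines a geometric rough path up to tree-like equivalence \cite{BGLY}. It determines a simple planar curve of finite $p$-variation, $p<2$, up to translation and reparametrization \cite{BNQ}.

\subsection{Truncated variation}

For a real path $\psi$ and $w>0$, the truncated variation \cite{Loc} is
\[
\TV^w(\psi)=\sup_{t_0<\dots<t_k}\sum_j\big(|\psi(t_j)-\psi(t_{j-1})|-w\big)_+ .
\]

\begin{lemma}\label{lem:replace}
Let $\psi'$ be obtained from $\psi$ by replacing a subpath, possibly a single point, by a new subpath with the same endpoints. Suppose that the new subpath has oscillation at most $w$, and that each of its values is within $\ell$ of some value of the old subpath. Then $\TV^w(\psi')\le\TV^w(\psi)+2\ell$.
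\end{lemma}

\begin{proof}
Take a partition for $\psi'$. Let $y,y'$ be the values at its first and last points on the new subpath, and let $x,x'$ be the values at the preceding and following points. These points contribute
\[
(|y-x|-w)_++(|x'-y'|-w)_+,
\]
where a missing term counts as zero.

We can keep at most one partition point on the new subpath without decreasing the sum. This is clear if one of the two terms vanishes. Suppose both are positive. If $y-x$ and $x'-y'$ have opposite signs, keep the more extreme of $y,y'$. If they have the same sign, the contribution is at most $|x'-x|-w$, because $|y-y'|\le w$, and we keep no point.

Moving the remaining point to the old subpath changes the sum by at most $2\ell$.
\end{proof}

\subsection{Conformal maps}

Let $f$ be a conformal map from $\Hh$ onto a bounded domain $\Omega$, continuous on $\overline\Hh$. Put $d(w)=\dist(f(w),\partial\Omega)$. We use Koebe's theorems \cite[Chapter 1]{Pom} in the following form:
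\begin{itemize}
\item $d(w)$ is comparable to $|f'(w)|\operatorname{Im}w$;
\item $d(w)$ and $d(w')$ are comparable when the hyperbolic distance from $w$ to $w'$ is bounded;
\item the image of $B(w,\frac12\operatorname{Im}w)$ contains a disc about $f(w)$ of radius comparable to $d(w)$.
\end{itemize}
We also use the diameter form of the Gehring--Hayman theorem \cite[Theorem 4.20]{Pom}. If $J$ is a hyperbolic geodesic and $J'$ is a path in $\Hh$ with the same endpoints, which may lie on $\R$, then $\diam f(J)\le C\diam f(J')$ with $C$ absolute.

\begin{lemma}\label{lem:beurling}
Let $w\in\Hh$. Let $\mathcal P$ be a set of paths that contains Brownian motion, started at $w$ and stopped on $\R$, with probability at least $c_0>0$. Then some path of $\mathcal P$, lying in $\Hh$ except for its endpoint, has an image of diameter at most $C(c_0)\,d(w)$.
\end{lemma}

\begin{proof}
By the Beurling estimate \cite[Chapter 3]{Law}, Brownian motion from $f(w)$ leaves $B(f(w),R\,d(w))$ before hitting $\partial\Omega$ with probability at most $CR^{-1/2}$. Choose $R$ so that this is less than $c_0$, and use conformal invariance.
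\end{proof}

\subsection{Errors with exponential tails}

Let $\N$ be the class of random variables $\xi\ge0$ with $\E e^{\xi/2}\le2$. By Jensen's inequality, $\N$ is closed under countable convex combinations, however the terms depend on each other. The letter $\xi$ will denote a member of $\N$ that may change from line to line.

\begin{lemma}\label{lem:noise}
Let $M$ be a finite stopping time of a filtration $(\mathcal G_i)$. Let $X_i\in[0,m]$ be $\mathcal G_{i+1}$-measurable, with $X_i=0$ for $i\ge M$ and $\E[X_i\mid\mathcal G_i]\le\omega$. Then $\sum_iX_i\le2\omega M+m\xi$ for some $\xi\in\N$.
\end{lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, the process $\exp\big(m^{-1}\sum_{i<n\wedge M}(X_i-2\omega)\big)$ is a supermartingale. Therefore $\xi=m^{-1}(\sum_iX_i-2\omega M)_+$ satisfies $\Pp(\xi>x)\le e^{-x}$, and so $\xi\in\N$.
\end{proof}

\section{Expected signature of a chordal curve in a bounded domain}

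Let $\Gamma$ be a simply connected domain, scaled so that $\diam\Gamma\le1$. Let $f_0:\Hh\to\Gamma$ be a conformal map that extends continuously to $\overline\Hh\cup\{\infty\}$, and put $a=f_0(0)$, $b=f_0(\infty)$. The next definition records the usual properties of a curve that generates a Loewner chain.

\begin{definition}\label{def:chordal}
A \emph{random chordal curve} is a continuous process $\gamma:[0,1]\to\overline\Gamma$ from $a$ to $b$, adapted to a filtration $(\F_t)$, with the following almost sure properties.
\begin{enumerate}
\item[(1)] To each stopping time $\sigma<1$ correspond an $\F_\sigma$-measurable conformal map $f_\sigma:\Hh\to\Gamma_\sigma$, continuous on $\overline\Hh\cup\{\infty\}$, and a continuous adapted curve $\eta_\sigma:[\sigma,1)\to\overline\Hh$. They satisfy $\eta_\sigma(\sigma)=0$ and $\gamma=f_\sigma\circ\eta_\sigma$ on $[\sigma,1)$.
\item[(2)] For stopping times $\sigma\le\tau<1$ we have $f_\tau=f_\sigma\circ h$, and $\eta_\sigma=h\circ\eta_\tau$ on $[\tau,1)$. Here $h$ maps $\Hh$ conformally onto the unbounded component of $\Hh\setminus\eta_\sigma[\sigma,\tau]$, is continuous on $\overline\Hh$, and fixes $\infty$.
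\end{enumerate}
\end{definition}

Thus $\Gamma_\sigma$ is a component of $\Gamma\setminus\gamma[0,\sigma]$, the tip $\gamma(\sigma)$ lies on its boundary, and the future of the curve lies in its closure. The curve may touch itself and $\partial\Gamma$.

\begin{definition}\label{def:adm}
A random chordal curve is \emph{admissible} if there are constants $K,\alpha,L>0$, $q\in[1,2)$ and $\beta\ge2$ such that the following hold.
\begin{enumerate}
\item[(C1)] For every stopping time $\sigma<1$, real $u\ne0$ and $v>0$,
\[
\Pp\big(\eta_\sigma\text{ hits }\overline B(u,v)\mid\F_\sigma\big)\le K\,(v/|u|)^\alpha .
\]
\item[(C2)] The boundary curve $f_0|_{\R}$ has $q$-variation at most $L$.
\item[(C3)] Almost surely, $\gamma$ has finite $\beta$-variation on $[0,T]$ for every $T<1$.
\end{enumerate}
\end{definition}

Condition (C1) is the crossing bound. By approximation with rational values, it also holds for $\F_\sigma$-measurable $u$ and $v$. Condition (C3) is qualitative and asks for no moment.

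Until Section \ref{sec:sle}, $\gamma$ is admissible, and constants depend only on $K,\alpha,L,q,\beta$ unless we say otherwise. Fix $T\in(0,1)$; no constant will depend on it. For $\eps>0$ put $\sigma_0=0$ and
\[
\sigma_{i+1}=T\wedge\inf\{t\ge\sigma_i:|\gamma(t)-\gamma(\sigma_i)|\ge\eps\},
\qquad
M(\eps)=\min\{i:\sigma_i=T\}.
\]
The intervals $[\sigma_i,\sigma_{i+1}]$ with $i<M(\eps)$ are the \emph{steps of size $\eps$}. Let $A(\eps)$ be the area of $\{z:\dist(z,\gamma[0,T])<\eps\}$.

\subsection{Fresh steps and guided steps}

A \emph{route} is a path from $0$ to $\infty$ that lies in $\Hh$ except for its starting point.

\begin{definition}
Consider a step $[\sigma,\tau]$ of size $\eps$, and let $r,\omega\in(0,1)$.
\begin{enumerate}
\item[(1)] The step is \emph{$r$-fresh} if it visits a point of $\Gamma_\sigma$ at distance at least $r\eps$ from $\partial\Gamma_\sigma$.
\item[(2)] The step is \emph{$\omega$-guided} if, for every $t\in[\sigma,\tau]$ and every route $\pi$, the point $\eta_\sigma(t)$ can be joined to $\pi$ by a path whose $f_\sigma$-image has diameter at most $\omega\eps$. The joining path must lie in $\Hh$, except possibly for its starting point.
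\end{enumerate}
\end{definition}

A guided step stays in a thin corridor through which every continuation of the curve has to pass. The next lemma says that a step is unlikely to be of neither kind.

\begin{lemma}\label{lem:dichotomy}
For every $\omega\in(0,1)$ there is $r=r(\omega,K,\alpha)\in(0,1)$ with the following property. For all $\eps$ and $i$ there is an event $R_i\in\F_{\sigma_{i+1}}$, contained in $\{i<M(\eps)\}$, such that $\Pp(R_i\mid\F_{\sigma_i})\le\omega$. Outside $R_i$, the $i$th step, if it exists, is $r$-fresh or $\omega$-guided.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_i$ and $f=f_\sigma$. For a closed dyadic interval $I\subset\R$ put
\[
\widehat I=I\times[0,|I|],\qquad W_I=I\times[|I|/2,|I|],\qquad d_I=\dist(f(W_I),\partial\Gamma_\sigma).
\]
By Koebe's theorems, $f(W_I)$ has diameter at most $Cd_I$ and area at least $cd_I^2$, and $d_I$ is comparable to $d_{I'}$ when $I'$ is a half of $I$. These constants are absolute.

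Call $I$ \emph{central} if $0$ is one of its endpoints. Otherwise its \emph{depth} $m(I)\ge1$ is the number of halvings that lead to $I$ from the shortest central interval containing it. Then
\begin{equation}\label{depth}
\dist(I,0)\ge2^{m(I)-1}|I| .
\end{equation}
Let $c_0$ be a small absolute constant. Let $\mathcal I$ be the $\F_\sigma$-measurable family of noncentral intervals $I$ such that
\[
d_I>\frac{c_0\omega\eps}{m(I)^2}
\qquad\text{and}\qquad
f(W_I)\cap\overline B(\gamma(\sigma),2\eps)\ne\emptyset .
\]
Since $\gamma(\sigma)\in\partial\Gamma_\sigma$, each such interval has $d_I\le2\eps$, so $f(W_I)\subset B(\gamma(\sigma),C\eps)$. These sets have disjoint interiors. Comparing areas gives
\begin{equation}\label{count}
\#\{I\in\mathcal I:m(I)=m\}\le C\omega^{-2}m^4 .
\end{equation}
Let $R_i$ be the event that the step exists, that it is not $r$-fresh, and that during it $\eta_\sigma$ hits $\widehat I$ for some $I\in\mathcal I$. We shall take $r\le c_0\omega$.

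\emph{Outside $R_i$, a step that is not fresh is guided.} Let $w=\eta_\sigma(t)$ with $t$ in the step. If $w=0$, it lies on every route. Otherwise let $I_0$ be a shortest central interval with $w\in\widehat I_0$. Successive halving gives intervals $I_0\supset I_1\supset\cdots$ with $w\in\widehat I_k$, and $m(I_k)=k$ for $k\ge1$. The sequence stops when $w\in W_{I_k}$, and it is infinite if $w$ is real. Let $J$ be the vertical segment from $w$ to the top of $\widehat I_0$. The image of its part in $W_{I_k}$ has length at most $Cd_{I_k}$.

Suppose that $d_{I_k}>c_0\omega\eps/k^2$ for some $k\ge1$. Take the largest such $k$, or a sufficiently large one if there are infinitely many. Then $f(W_{I_k})$ comes within $\eps$ of $f(w)$: in the first case by summing lengths along $J$, and in the second by continuity of $f$. Thus $I_k\in\mathcal I$ and $R_i$ occurs, which we have excluded.

So $d_{I_k}\le c_0\omega\eps/k^2$ for all $k\ge1$. Also $d_{I_0}\le Cc_0\omega\eps$. This follows by comparison with $d_{I_1}$ if $I_1$ exists; otherwise $w\in W_{I_0}$, and it follows because the step is not fresh. Hence $f(J)$ has length at most $Cc_0\omega\eps$.

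The top of $J$ has argument in $[\pi/4,3\pi/4]$. By Lemma \ref{lem:beurling} it can be joined to $(-\infty,0)$ and to $(0,\infty)$ by two paths whose images have diameter at most $Cd_{I_0}$. Every route meets one of these paths. For $c_0$ small enough, the step is therefore $\omega$-guided.

\emph{The probability of $R_i$.} Fix $m_0\ge1$ and $\lambda\in(0,1)$. By \eqref{depth} and (C1), $\eta_\sigma$ hits a box $\widehat I$ of depth $m$ with conditional probability at most $K2^{(2-m)\alpha}$. We use this for $m>m_0$.

Now let $I\in\mathcal I$ have depth at most $m_0$. The curve starts outside $\widehat I$, so it first hits $\widehat I$ on the top or on a vertical side. If this happens at height at least $\lambda|I|$, the image of the hitting point is at distance at least
\[
c(\lambda)\,d_I\ge c(\lambda)\,c_0\omega\eps/m_0^2
\]
from $\partial\Gamma_\sigma$. The step is then fresh, provided $r\le c(\lambda)c_0\omega/m_0^2$. Otherwise the curve hits $\overline B(u,\lambda|I|)$ for an endpoint $u$ of $I$. Since $|u|\ge|I|$, this has conditional probability at most $2K\lambda^\alpha$.

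By \eqref{count},
\[
\Pp(R_i\mid\F_\sigma)\le CK\omega^{-2}\Big(\sum_{m>m_0}m^42^{(2-m)\alpha}+m_0^5\lambda^\alpha\Big).
\]
Choose $m_0$, then $\lambda$, so that this is at most $\omega$. Then choose $r$.
\end{proof}

\subsection{The number of steps}

The next lemma is pathwise. It shows that a long passage through thin corridors has to be paid for by steps that are not guided.

\begin{lemma}\label{lem:potential}
Let $U$ be the number of steps of size $\eps$ that are not $\omega$-guided. Then
\[
M(8\eps)\le1+L^q\eps^{-q}+4\omega M(\eps)+2U .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $\operatorname{Re}$ or $\operatorname{Im}$. For $0\le i\le M(\eps)$ define
\[
P_i=\inf_{\pi}\TV^{3\eps}\Big(\varphi\circ\big(\gamma|_{[0,\sigma_i]}*(f_{\sigma_i}\circ\pi)\big)\Big),
\]
where $\pi$ ranges over routes and $*$ denotes concatenation.

There is a route $\pi(x)=x+iy(x)$, $x\ge0$, with $|f_0(\pi(x))-f_0(x)|\le\eps$ for all $x$. Since $(z-\eps)_+\le\eps^{1-q}z^q$ for $z\ge0$, condition (C2) gives $P_0\le L^q\eps^{1-q}$. We claim that
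\begin{equation}\label{incr}
P_{i+1}-P_i\le
\begin{cases}
4\omega\eps,&\text{if the $i$th step is $\omega$-guided},\\
2\eps,&\text{otherwise.}
\end{cases}
\end{equation}

Write $[\sigma,\tau]$ for the step, and put $Y=\eta_\sigma[\sigma,\tau]$. Let $h:\Hh\to H'$ be the map of Definition \ref{def:chordal}. The set $Y$ is connected and contains $0$, so $\partial H'\setminus Y$ consists of the two real half-lines beyond the extreme points of $Y\cap\R$. Their preimages under $h$ are two half-lines. Hence $h^{-1}(Y)$ is a compact real interval $Z$. It contains $0$, and $f_\tau(Z)\subset\gamma[\sigma,\tau]$.

Take any route $\pi$. If the step is not guided, put $\pi'=\pi$. If it is guided, choose two points of $Y$ at which $\varphi\circ f_\sigma$ attains its maximum and minimum over $Y$. Form $\pi'$ by inserting into $\pi$ two detours, which go to these points along the joining paths and come back. By Lemma \ref{lem:replace}, the detours increase the truncated variation by at most $4\omega\eps$ in total.

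Let $t_*$ be the last time at which $\pi'$ visits $Y$. After $t_*$ the path $\pi'$ lies in $H'$, and
\[
\dist\big(h^{-1}(\pi'(t)),Z\big)\to0\qquad\text{as }t\downarrow t_* .
\]
Given $\zeta\in(0,\eps/2)$, we can therefore choose $t'>t_*$ so that $f_\tau$ maps the straight segment from $0$ to $h^{-1}(\pi'(t'))$ into the $\zeta$-neighbourhood of $\gamma[\sigma,\tau]$. This segment, followed by $h^{-1}\circ\pi'$ after time $t'$, is a route $\pi''$.

Compare the two paths
\[
\gamma|_{[0,\sigma]}*(f_\sigma\circ\pi')
\qquad\text{and}\qquad
\gamma|_{[0,\tau]}*(f_\tau\circ\pi'') .
\]
The second comes from the first by replacing the subpath $f_\sigma\circ\pi'|_{[0,t']}$ with a subpath that stays within $\zeta$ of $\gamma[\sigma,\tau]$. On the new subpath, $\varphi$ oscillates by at most $2\eps+2\zeta<3\eps$. Its values are within $\eps+\zeta$ of $\varphi(\gamma(\sigma))$, which is a value on the old subpath. If the step is guided, the old subpath includes both detour tips and so takes every value in $\varphi(\gamma[\sigma,\tau])$; the new values are then within $\zeta$ of old ones. Lemma \ref{lem:replace} gives \eqref{incr} on letting $\zeta\to0$ and minimizing over $\pi$.

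Summing \eqref{incr} over the steps,
\[
\TV^{3\eps}(\varphi\circ\gamma|_{[0,T]})\le P_{M(\eps)}\le L^q\eps^{1-q}+4\omega\eps M(\eps)+2\eps U .
\]
Every step of size $8\eps$, except the last, changes one of the two coordinates by more than $5\eps$. The two truncated variations therefore add up to at least $2\eps(M(8\eps)-1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:steps}
There is $C_1$ such that for every $s\in(0,1]$ there is $\xi\in\N$ with
\[
M(s)\le C_1\big(s^{-2}A(s)+s^{-q}+\xi\big).
\]
\end{lemma}

\begin{proof}
Take $\omega=8^{-\beta-2}$, and take $r$ from Lemma \ref{lem:dichotomy}. In each $r$-fresh step of size $\eps\le1$, choose a point that shows the step to be fresh. This point is at distance at least $r\eps$ from all earlier steps. The discs of radius $r\eps/2$ about the chosen points are thus disjoint, so there are at most $4A(\eps)/(\pi r^2\eps^2)$ fresh steps.

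By Lemmas \ref{lem:dichotomy} and \ref{lem:noise}, at most $2\omega M(\eps)+\xi$ steps are neither fresh nor guided. Lemma \ref{lem:potential} now gives
\[
M(8\eps)\le8^{-\beta-1}M(\eps)+C\big(\eps^{-2}A(\eps)+\eps^{-q}+\xi\big).
\]
Iterate this with $\eps=8^{-j}s$, $j\ge1$. The remainder $8^{-j(\beta+1)}M(8^{-j}s)$ tends to zero almost surely, because $M(\eps)\le1+\eps^{-\beta}\|\gamma|_{[0,T]}\|^\beta_{\beta\text{-var}}$. The other terms form convergent series, since $A$ is increasing and $\beta+1>2>q$. The error terms add up to a constant times a convex combination of members of $\N$.
\end{proof}

\subsection{The area of a neighbourhood of the curve}

\begin{lemma}\label{lem:area}
There are $\lambda,c_1\in(0,1)$ and $C$ such that for every $s\in(0,1]$ there is $\xi\in\N$ with
\[
A(\lambda s)\le(1-c_1)A(s)+C\big(s^{2-q}+s^2\xi\big).
\]
\end{lemma}

\begin{proof}
Use steps of size $s\le1$. For $x\in s\mathbb Z^2$, let $i(x)$ be the least $i<M(s)$ with $|\gamma(\sigma_i)-x|\le2s$. Let $X$ be the set of $x$ for which $i(x)$ exists. Every point of $\gamma[0,T]$ is within $2s$ of $X$, so
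\begin{equation}\label{AX}
A(Rs)\le\pi(R+2)^2s^2\,\#X\qquad(R>0).
\end{equation}
Let $X'$ be the set of $x\in X$ for which $B(x,s)$ misses $\partial\Gamma$. By (C2), $\#(X\setminus X')\le Cs^{-q}$. We show that many $x\in X'$ have a \emph{hole}, by which we mean a nearby disc that misses $\gamma[0,T]$.

\emph{Choice of the hole.} Fix $x\in X'$, and put $\sigma=\sigma_{i(x)}$ and $f=f_\sigma$. The disc $B(x,s)$ misses $\gamma[0,\sigma]$. If $x\notin\Gamma_\sigma$, this disc misses $\overline{\Gamma_\sigma}$ and is already a hole.

Suppose that $x\in\Gamma_\sigma$. Then $s\le\dist(x,\partial\Gamma_\sigma)\le2s$. Write $f^{-1}(x)=u_0+iv_0$. The set
\[
\{u\in\R:|u-u_0|\le4v_0,\ |u|\ge2v_0\}
\]
has harmonic measure from $u_0+iv_0$ bounded below by an absolute constant. By Lemma \ref{lem:beurling}, $u_0+iv_0$ can be joined to some $u$ in this set by a path whose image has diameter at most $Cs$. The horizontal segment from $u_0+iv_0$ to $u+iv_0$ also has an image of diameter at most $Cs$. The Gehring--Hayman theorem gives
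\begin{equation}\label{ray}
f(u+i[0,v_0])\subset\overline B(x,Cs),
\end{equation}
with $C$ absolute. Let $u$ be the least point of the set that satisfies \eqref{ray}. It is $\F_\sigma$-measurable.

Let $Q\ge8$ and an integer $J\ge2$ be constants, chosen below. Put
\[
v_j=Q^{-j}v_0,\qquad U_j=\overline\Hh\cap\overline B(u,v_j),\qquad1\le j\le J .
\]
None of these half-discs contains $0$. Call $x$ \emph{lost} if $\eta_\sigma$ hits $U_J$ by time $T$. If $x$ is not lost, then $f(U_J\cap\Hh)$ misses $\gamma[0,T]$. By Koebe's theorems it contains the disc of radius $c_2s$ about $f(u+iv_J/2)$, where $c_2=c_2(Q,J)\in(0,1)$. This disc is the hole of $x$.

For $1\le j<J$, apply Lemma \ref{lem:beurling} twice at the point $u+iv_j/2$. We obtain a path that crosses the half-annulus $\{v_j/4\le|w-u|\le3v_j/4\}\cap\overline\Hh$ from its left real side to its right real side. We call it the $j$th \emph{gate}. It separates $U_{j+1}$ from the semicircle bounding $U_j$. By \eqref{ray}, and because $f(u)\in\partial\Gamma_\sigma$, the images of all the gates and the centre of the hole lie in $B(x,\Lambda s)$. Here $\Lambda\ge1$ is absolute; in particular it does not depend on $Q$ or $J$.

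\emph{Few points are lost.} Call such a point $x$ \emph{active} in step $i$ if $i(x)\le i<M(s)$ and $|\gamma(\sigma_i)-x|\le(\Lambda+1)s$. At most $m$ points are active in any step, with $m$ absolute. Let $j$ be the least index such that $\eta_\sigma$ has not hit $U_j$ by time $\sigma_i$. An active point \emph{jumps} in step $i$ if this index exists, $j<J$, and $\eta_\sigma$ hits $U_{j+1}$ during the step.

We claim that a jump has conditional probability at most $K(8/Q)^\alpha$ given $\F_{\sigma_i}$. Let $h:\Hh\to H'$ be the map of Definition \ref{def:chordal} for the times $\sigma\le\sigma_i$. The set $U_j\cap\Hh$ is either disjoint from $H'$ or contained in it. In the first case $U_{j+1}$ is never hit. In the second case $g=h^{-1}$ extends by reflection to a univalent function on $B(u,v_j)$. It omits $0$ there, because the tip $h(0)$ is not in $U_j$. Koebe's theorems give
\[
|g(u)|\ge\tfrac14|g'(u)|v_j,
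\qquad
g(U_{j+1})\subset\overline B\big(g(u),2|g'(u)|v_{j+1}\big).
\]
The claim follows from (C1) at time $\sigma_i$. By Lemma \ref{lem:noise}, the total number of jumps is at most $2mK(8/Q)^\alpha M(s)+m\xi$.

Suppose that $x$ is lost but never jumps. Let $t_1<\dots<t_J\le T$ be the hitting times of $U_1,\dots,U_J$. The curve meets the $j$th gate at some time $t_j'\in(t_j,t_{j+1})$, and $x$ is active in the step containing $t_j'$. If $t_j'$ and $t'_{j+2}$ were in the same step, then $U_{j+1}$ would be unvisited at the start of that step and $U_{j+2}$ would be hit during it. That would be a jump. So $x$ is active in at least $(J-1)/2$ steps.

The number of lost points is therefore at most
\[
\Big(2mK(8/Q)^\alpha+\frac{2m}{J-1}\Big)M(s)+m\xi .
\]
By Lemma \ref{lem:steps} and \eqref{AX}, $M(s)\le C_1(9\pi\,\#X+s^{-q}+\xi)$. Choose $Q$ and $J$ so that the bracket above is at most $1/(18\pi C_1)$. Then at least
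\[
\tfrac12\#X-C(s^{-q}+\xi)
\]
points of $X$ have a hole of radius $c_2s$ centred within $\Lambda s$ of them.

\emph{The loss of area.} Shrink these holes to radius $c_2s/2$. The smaller discs miss the $(c_2s/2)$-neighbourhood of $\gamma[0,T]$ and lie in its $(\Lambda+3)s$-neighbourhood. Their overlap is bounded by an absolute constant. Hence
\[
A(c_2s/2)\le A((\Lambda+3)s)-cs^2\,\#X+C(s^{2-q}+s^2\xi).
\]
By \eqref{AX}, the term $cs^2\#X$ is at least a fixed fraction of $A((\Lambda+3)s)$. Replacing $(\Lambda+3)s$ by $s$ proves the lemma.
\end{proof}

\subsection{Gaussian bounds for the $p$-variation}

For a path of finite $p$-variation on $[0,1]$ and $\delta>0$, cut $[0,1]$ successively at the first times when the $p$-variation since the previous cut reaches $\delta$. Let $N_\delta$ be the number of intervals in this greedy partition.

\begin{theorem}\label{thm:fernique}
There are $p\in(1,2)$ and $c,C>0$, depending only on $K,\alpha,L,q,\beta$, such that every admissible curve has finite $p$-variation on $[0,1]$ and satisfies
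\begin{align}
\E\,e^{cN_\delta}&\le e^{C/\delta^2}\qquad(0<\delta\le1),\label{greedy}\\
\Pp\big(\|\gamma\|_{\pvar}^p>t\big)&\le Ce^{-ct^2}\qquad(t>0).\label{tail}
\end{align}
\end{theorem}

\begin{proof}
Take $\lambda$ and $c_1$ from Lemma \ref{lem:area}. Choose $\nu\in(0,2-q)$ with $1-c_1\le\lambda^\nu$, and put $p=2-\nu/2$. Fix $\delta\in(0,1]$ and let $s_n=\lambda^n\delta$. Since $A(\delta)\le4\pi$, iterating Lemma \ref{lem:area} gives
\[
A(s_n)\le\lambda^{n\nu}A(\delta)+C\sum_{k<n}\lambda^{(n-1-k)\nu}\big(s_k^{2-q}+s_k^2\xi_k\big)
\le C\lambda^{n\nu}(1+\delta^2\xi),
\]
with a single $\xi\in\N$ for all $n$. By Lemma \ref{lem:steps},
\[
M(s_n)\le C\lambda^{-n(2-\nu)}(\delta^{-2}+\xi)+C\xi_n',\qquad\xi'_n\in\N .
\]
Since $p>2-\nu$, it follows that
\begin{equation}\label{sumM}
\sum_{n\ge0}\lambda^{np}M(s_n)\le C(\delta^{-2}+\xi).
\end{equation}

Let $V_\delta(T)$ be the supremum of $\sum_j\min(|\gamma(t_j)-\gamma(t_{j-1})|,\delta)^p$ over partitions of $[0,T]$. An interval with an increment larger than $2s$ cannot lie inside one step of size $s$. So a partition has at most $M(s)$ such intervals. Sorting the increments by size and using \eqref{sumM},
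\[
V_\delta(T)\le\delta^pM(s_0)+\sum_{n\ge1}(2s_{n-1})^pM(s_n)\le C\delta^p(\delta^{-2}+\xi).
\]
Thus $\E\exp(c\delta^{-p}V_\delta(T))\le\exp(C\delta^{-2})$. By continuity of $\gamma$ and monotone convergence, this remains true for $T=1$.

As $\diam\Gamma\le1$, we have $V_1(1)=\|\gamma\|^p_{\pvar}$, so the $p$-variation is finite. Every interval of the greedy partition but the last has $p$-variation $\delta$, and none of its increments exceeds $\delta$. Hence $(N_\delta-1)\delta^p\le V_\delta(1)$, which proves \eqref{greedy}.

Now take any partition of $[0,1]$. Its intervals that lie inside greedy intervals contribute at most $N_\delta\delta^p\le N_\delta\delta$ to the sum of $p$th powers. An interval with $k\ge1$ greedy cuts in its interior has an increment of size at most $\min(1,2k\delta)$, so it contributes at most $2k\delta$. Therefore $\|\gamma\|_{\pvar}^p\le3\delta N_\delta$, and \eqref{greedy} gives
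\[
\Pp\big(\|\gamma\|_{\pvar}^p>t\big)\le\exp\Big(\frac C{\delta^2}-\frac{ct}{3\delta}\Big).
\]
For $t\ge6C/c$, the choice $\delta=6C/(ct)$ yields \eqref{tail}. Smaller $t$ are covered by increasing $C$.
\end{proof}

\subsection{The factorial bounds for $\Phi$}

\begin{theorem}\label{thm:sig}
There is $C$, depending only on $K,\alpha,L,q,\beta$, such that every admissible curve satisfies
\begin{equation}\label{sigbound}
|\rho_n(\Phi(\gamma))|\le\big(\E|\rho_n(S(\gamma))|^2\big)^{1/2}\le\frac{C^n}{\sqrt{n!}}\qquad(n\ge1).
\end{equation}
Every $G$-valued random variable with termwise expectation $\Phi(\gamma)$ has the law of $S(\gamma)$.
\end{theorem}

\begin{proof}
Take $p$ and $c$ from Theorem \ref{thm:fernique}. Choose $\mu>0$ so small that
\[
\sum_{n\ge0}\frac{(\mu C_p)^n}{(n/p)!}\le e^{c/2}.
\]
The norm $g\mapsto\sum_n(\mu/\delta)^n|\rho_n(g)|$ is submultiplicative. By \eqref{young}, it is at most $e^{c/2}$ on the signature of each interval of the greedy partition. Chen's identity therefore gives
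\[
|\rho_n(S(\gamma))|\le(\delta/\mu)^ne^{cN_\delta/2}.
\]
Square this, apply \eqref{greedy}, and take $\delta=n^{-1/2}$:
\[
\E|\rho_n(S(\gamma))|^2\le\big(e^C\mu^{-2}\big)^nn^{-n}\le\frac{(e^C\mu^{-2})^n}{n!}.
\]
This proves \eqref{sigbound}. The last assertion follows from Theorem \ref{thm:CL}.
\end{proof}

\subsection{The main example: Schramm--Loewner evolution}\label{sec:sle}

\begin{theorem}\label{thm:sle}
Let $0<\kappa<8$, and let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ between two distinct boundary points of a bounded Lipschitz Jordan domain $\Gamma$.
\begin{enumerate}
\item[(1)] The bounds \eqref{main} hold with some $p<2$ and $c,C>0$ depending on $\kappa$ and $\Gamma$.
\item[(2)] If a random geometric rough path has expected signature $\Phi(\gamma)$, then its signature has the law of $S(\gamma)$.
\item[(3)] Suppose $\kappa\le4$. A random simple curve that has finite $p'$-variation for some $p'<2$, starts at the same point as $\gamma$, and has expected signature $\Phi(\gamma)$, is $\mathrm{SLE}_\kappa$ in $\Gamma$ up to reparametrization.
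\end{enumerate}
\end{theorem}

\begin{proof}
Scale $\Gamma$ to diameter at most $1$, and map the capacity time interval $[0,\infty]$ onto $[0,1]$ by a fixed homeomorphism. The trace in $\Hh$ is continuous and transient \cite{RS}. By the strong Markov property, $\eta_\sigma$ is again an $\mathrm{SLE}_\kappa$ in $\Hh$, independent of $\F_\sigma$. So $\gamma$ is a random chordal curve.

Alberts and Kozdron \cite{AK} proved that $\mathrm{SLE}_\kappa$ hits the semicircle of radius $v$ about $u>0$ with probability comparable to $(v/u)^{8/\kappa-1}$, for $v\le u/3$. With reflection symmetry, this gives (C1) with $\alpha=8/\kappa-1$. Condition (C2) holds with $q=1$. The trace in $\Hh$ has finite $2$-variation on bounded capacity intervals \cite{FT}. The map $f_0$ is H\"older continuous on bounded subsets of $\overline\Hh$, with an exponent depending on $\Gamma$ \cite[Chapter 5]{Pom}. These two facts give (C3).

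Parts (1) and (2) now follow from Theorems \ref{thm:fernique} and \ref{thm:sig}. For $\kappa\le4$ the curve is simple \cite{RS}. On simple curves of finite $p'$-variation from a given point, taken modulo reparametrization, the signature is an injective Borel map \cite{BNQ}. It has a Borel inverse by the Lusin--Souslin theorem, and (3) follows from (2).
\end{proof}

\begin{remark}
By \cite{BGLY}, part (2) says that $\Phi(\gamma)$ determines the law of the path up to tree-like equivalence, which is all that a signature can detect. For $\kappa\ge8$ the curve fills space, so it has infinite $p$-variation for every $p<2$, and our method does not apply. The exponent $p$ that we obtain is not explicit, and we do not claim \eqref{tail} for every $p>1+\kappa/8$. We also prove no lower bound matching \eqref{sigbound}.
\end{remark}

\subsection{A discrete analogy: Lattice interfaces and the method of moments}

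Let $\gamma_k$ be random simple lattice curves that join two boundary points of polygonal domains $\Gamma_k$. Assume that the domains have uniformly bounded perimeter and lie in a fixed set of diameter $1$. Then (C2) holds with $q=1$, and (C3) is automatic.

Kemppainen and Smirnov consider quadrilaterals in $\Gamma_\sigma$ that have two opposite sides on $\partial\Gamma_\sigma$ and do not separate the tip from the target. Their crossing condition, in one of its equivalent forms \cite[Section 2]{KS}, says that such a quadrilateral is crossed with conditional probability at most $K'e^{-\alpha'\ell}$, where $\ell$ is its extremal length. Apply this to the image under $f_\sigma$ of the half-annulus
\[
\{w\in\Hh:v<|w-u|<|u|/2\},
\]
whose extremal length is $\pi^{-1}\log(|u|/2v)$. The result is (C1).

In \cite[Section 4]{KS} the condition is verified, uniformly in the mesh and the domain, for the critical FK-Ising interface, the exploration path of critical site percolation on the triangular lattice, the harmonic explorer and chordal loop-erased random walk. Theorems \ref{thm:fernique} and \ref{thm:sig} thus hold for these models with constants independent of the mesh, and the next theorem applies to all of them. Convergence of curves means convergence in the uniform distance modulo reparametrization.

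\begin{theorem}\label{thm:lattice}
Let $\gamma_k$ be admissible curves with the same constants, whose starting points converge.
\begin{enumerate}
\item[(1)] $S(\gamma_k)$ converges in law if and only if $\Phi(\gamma_k)$ converges term by term. The limit law is the unique law on $G$ with the limiting expected signature.
\item[(2)] If $\gamma_k$ converges in law to $\gamma$, then $\gamma$ satisfies \eqref{tail} and \eqref{sigbound}, and $\Phi(\gamma_k)\to\Phi(\gamma)$ term by term. In particular, the signature of every subsequential scaling limit is determined in law by its expectation.
\item[(3)] If every subsequential limit in law of $(\gamma_k)$ is almost surely a simple curve, then $\gamma_k$ converges in law if and only if $\Phi(\gamma_k)$ converges term by term.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{sigbound}, the laws of $S(\gamma_k)$ are tight in $T((E))$, and each coordinate is uniformly integrable. A subsequential limit is group-like. It satisfies the second moment bound in \eqref{sigbound} by Fatou's lemma, so it is $G$-valued. Its expectation is the limit of $\Phi(\gamma_k)$ along that subsequence. Part (1) now follows from Theorem \ref{thm:CL}.

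The $p$-variation is lower semicontinuous, so \eqref{tail} passes to the limit curve. The signature is continuous on each set $\{\|\cdot\|_{\pvar}\le R\}$, and by \eqref{tail} these sets carry all but a uniformly small part of the mass. Hence $S(\gamma_k)\to S(\gamma)$ in law, and (2) follows from (1) and its proof.

For (3), curves with bounded starting points and $p$-variation at most $R$ have uniformly H\"older parametrizations. So \eqref{tail} makes the laws of $\gamma_k$ tight. If $\Phi(\gamma_k)$ converges, then by (1) and (2) all subsequential limits have the same law of the signature. As in the proof of Theorem \ref{thm:sle}(3), they have the same law as curves. The converse is contained in (2).
\end{proof}

\end{document}
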